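# A short proof of the Bartl–Eckstein Wasserstein rate for graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartl and Eckstein proved that a graphical model with total-variation-Lipschitz kernels can be estimated in Wasserstein distance at a rate governed by the local dimension of the graph. We give a short, self-contained proof for the same estimator. A martingale decomposition of the test function reduces the problem, with no error term, to one node and its parents. The proof does not need one of the three original Lipschitz hypotheses, and its constant is polynomial in the number of nodes.

## 1. The theorem

### Setting

Let $G$ be a directed graph on $\{1,\dots,K\}$ whose edges go from smaller to larger indices. Write $\mathrm{pa}(k)$ for the parents of $k$, and put
$$\mathrm{fa}(k)=\mathrm{pa}(k)\cup\{k\},\qquad \mathrm{pre}(k)=\{1,\dots,k-1\}\setminus \mathrm{pa}(k).$$
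Let $\mathcal X_k=[0,1]^{d_k}$, $\mathcal X_I=\prod_{k\in I}\mathcal X_k$ and $d_I=\sum_{k\in I}d_k$. All spaces carry the sup norm, and $\mathcal X_\emptyset$ is a point. We write $W$ for the 1-Wasserstein distance and $\mathrm{TV}(\alpha,\beta)=\sup_A|\alpha(A)-\beta(A)|$.

The $I$-marginal of a law $\alpha$ is $\alpha_I$. For $A\subseteq\mathcal X_I$ we write $\alpha(A)=\alpha_I(A)$, and $\alpha^A$ denotes $\alpha_I$ conditioned on $A$ (any fixed law on $A$ if $\alpha(A)=0$).

We observe $n$ independent samples, with empirical measure $\hat\mu$, from a law
$$\mu(dx)=\prod_{k=1}^K q_k(dx_k\mid x_{\mathrm{pa}(k)}).$$
Bartl and Eckstein [1] assume:

- **(G)** Any two parents of a node are joined by an edge.

They also assume that, for every $k$, the following conditional laws have versions that are $L$-Lipschitz in total variation:

- **(L1)** $x_{\mathrm{pa}(k)}\mapsto q_k(dx_k\mid x_{\mathrm{pa}(k)})$;
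- **(L2)** $x_k\mapsto\mu(dx_{\mathrm{pa}(k)}\mid x_k)$;
- **(L3)** $x_{\mathrm{pa}(k)}\mapsto\mu(dx_{\mathrm{pre}(k)}\mid x_{\mathrm{pa}(k)})$.

### The estimator

Let $\mathcal D_I^\ell$ be the partition of $\mathcal X_I$ into $2^{\ell d_I}$ dyadic cubes of side $2^{-\ell}$. Fix $\delta=2^{-\eta}$ and call the elements of $\mathcal C_I=\mathcal D^\eta_I$ *cells*. The estimator $\nu$, called $\hat\mu^{b\mathcal A}$ in [1, Definition 3.1], is the law, given the sample, of the following vector $Y$.

1. Draw cells $C_1\in\mathcal C_1,\dots,C_K\in\mathcal C_K$ in order. If the parent cell $C_{\mathrm{pa}(k)}=\prod_{j\in\mathrm{pa}(k)}C_j$ equals $a$, take $C_k=b$ with probability $\hat\mu(a\times b)/\hat\mu(a)$.
2. Given the cells, draw $Y_k\sim\hat\mu^{C_k}$ independently.

Put $d_{\rm loc}=\max_k\big(\max\{2,d_k\}+d_{\mathrm{pa}(k)}\big)$ and $d_{\max}=\max_k\max\{2,d_k\}$.

**Theorem.** *Assume (G), (L1) and (L2), and take $\eta=\lfloor\log_2 n/(2+d_{\rm loc})\rfloor$. For all $n\ge1$,*
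$$\mathbb E\,W(\mu,\nu)\le 32K^3(1+L)^2\Big(\lambda_1\,n^{-2/(2+d_{\rm loc})}+\lambda_2\,n^{-1/d_{\max}}\Big).$$
*Here $\lambda_1=\max\{1,\log n\}$ if $d_{\rm loc}$ is attained at a node with $d_k=2$, and $\lambda_2=\max\{1,\log n\}$ if $\max_kd_k=2$. Otherwise each factor equals $1$.*

This contains the main result of [1], both as a minimax bound (Theorem 1.5 there) and in its precise form (Theorem 3.2). The latter omits a logarithm attached to the strictly smaller power of $n$, since the larger power absorbs it.

### Previous work and what is new

The rate is due to Bartl and Eckstein. They also give a lower bound, matching up to the logarithm, when $L\ge2$ and $d_{\rm loc}$ is attained at some $d_k\ge2$ [1, Proposition 1.6].

Theirs is the only proof of the upper bound that I know. It uses about a dozen lemmas and splits the error into a global bias and a global variance.

- The bias needs a second-order expansion of all joint cell probabilities (their Lemma 3.12). This is where (L3) enters.
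- The variance needs an auxiliary model on cell midpoints, regularity of its kernels, and a transfer back by averaged test functions (Lemmas 3.16–3.22). It also uses a recursive coupling inequality (Lemma 2.5) and the known rates for empirical measures.

We never form the global bias or the midpoint model. Lemma 1 below replaces both: at each node it integrates out the later variables under the *true* law, and the earlier non-parent variables under the *estimator*. Two elementary local estimates then finish the proof. The only transport theorem we quote is Kantorovich–Rubinstein duality,
$$W(\alpha,\beta)=\sup\Big\{\int f\,d(\alpha-\beta): f\text{ is 1-Lipschitz}\Big\}.$$

There are two by-products. Hypothesis (L3), which does not follow from the others (Section 3), is unnecessary. And the constant is dimension-free and polynomial in $K$, whereas the argument of [1] gives at least $(2L+1)^{K-1}$ for a Markov chain.

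Several ingredients are known. Identity (3), the twofold averaging in Lemma 2 and the splitting of products in step (c) come from [1]. Lemma 3 is the classical nested-partition argument [2, 3, 4]. Martingale decompositions of Lipschitz functions are standard in concentration of measure. Reductions to a node and its parents appear, for other purposes, in [5, 6, 7].

## 2. Proof of the theorem

Suppose two laws $\alpha,\beta$ give the same mass to each piece of a finite partition $\mathcal A$. Define
$$W_{\mathcal A}(\alpha,\beta)=\sum_{A\in\mathcal A}\alpha(A)\,W(\alpha^A,\beta^A)=\sup_h\int h\,d(\alpha-\beta),$$
where $h$ ranges over functions that are 1-Lipschitz on each piece. The second expression shows that $W_{\mathcal A}$ obeys the triangle inequality and can only grow when $\mathcal A$ is refined. If all pieces have diameter at most $r$, then
$$W_{\mathcal A}(\alpha,\beta)\le r\sum_A\alpha(A)\,\mathrm{TV}(\alpha^A,\beta^A)=r\,\mathrm{TV}(\alpha,\beta).\tag{1}$$

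For a partition $\mathcal A$ of $\mathcal X_I$, let
$$\mu[\mathcal A]=\sum_{A\in\mathcal A}\hat\mu(A)\,\mu^A$$
be the true marginal, reweighted to have the empirical masses. Pieces with $\mu(A)=0$ almost surely contain no sample, and we ignore them.

When a node $k$ is fixed we abbreviate $P=\mathrm{pa}(k)$ and $F=\mathrm{fa}(k)$. If $P\neq\emptyset$, then (G) gives
$$P\subseteq\mathrm{fa}(p),\qquad p=\max P<k.\tag{2}$$
So, by induction on $k$, the cell $C_P$, and hence $C_F$, is distributed as under $\hat\mu$. In particular the construction of $Y$ never divides by zero, and
$$\nu_F=\sum_{c\in\mathcal C_F}\hat\mu(c)\bigotimes_{j\in F}\hat\mu^{c_j}.\tag{3}$$
Given $C_1,\dots,C_{k-1}$ and $Y_{\mathrm{pre}(k)}$, the rule for drawing $C_k$ and $Y_F$ involves only $C_P$. Therefore
$$Y_{\mathrm{pre}(k)}\text{ and }Y_F\text{ are independent given }C_P.\tag{4}$$

Let $\mathcal S_k$ be the partition of $\mathcal X_F$ into the *slabs* $a\times\mathcal X_k$, $a\in\mathcal C_P$. Both $\nu_F$ and $\mu[\mathcal S_k]$ give such a slab mass $\hat\mu(a)$.

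**Lemma 1 (reduction to one node).** *With $\Lambda=2(1+KL)$,*
$$W(\mu,\nu)\le\Lambda\sum_{k=1}^K W_{\mathcal S_k}\big(\nu_{\mathrm{fa}(k)},\mu[\mathcal S_k]\big).$$

*Proof.* Let $f$ be 1-Lipschitz. Put $f_K=f$ and
$$f_{k-1}(x_1,\dots,x_{k-1})=\int f_k(x_1,\dots,x_k)\,q_k(dx_k\mid x_{\mathrm{pa}(k)}),$$
so that $f_0=\int f\,d\mu$. Each $f_k$ has oscillation at most 1, so (L1) gives $\mathrm{Lip}(f_{k-1})\le\mathrm{Lip}(f_k)+L$. The differences $g_k=f_k-f_{k-1}$ are thus $\Lambda$-Lipschitz, and
$$\int f\,d(\nu-\mu)=\sum_k\int g_k\,d\nu,\qquad \int g_k\,q_k(dx_k\mid x_{\mathrm{pa}(k)})\equiv0 .$$

Fix $k$, and let $\nu(dz\mid a)$ be the law of $Y_{\mathrm{pre}(k)}$ given $C_P=a$ (arbitrary if $\hat\mu(a)=0$). On the slab $a\times\mathcal X_k$ define
$$h(x_F)=\int g_k(z,x_F)\,\nu(dz\mid a).$$
Then $h$ is $\Lambda$-Lipschitz on each slab, and $\int g_k\,d\nu=\int h\,d\nu_F$ by (4).

By Fubini, $\int h(x_P,x_k)\,q_k(dx_k\mid x_P)=0$ for every $x_P$. Hence $h$ has $\mu_F$-integral zero over each slab, so $\int h\,d\mu[\mathcal S_k]=0$. Consequently
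$$\int g_k\,d\nu=\int h\,d\big(\nu_F-\mu[\mathcal S_k]\big)\le\Lambda\,W_{\mathcal S_k}(\nu_F,\mu[\mathcal S_k]).$$
Sum over $k$ and take the supremum over $f$. ∎

**Lemma 2 (near independence inside cells).** *Let $\mu_I^\square=\sum_{c\in\mathcal C_I}\mu(c)\bigotimes_{j\in I}\mu^{c_j}$ and*
$$\varepsilon(I)=\mathrm{TV}(\mu_I,\mu_I^\square)=\sum_{c\in\mathcal C_I}\mu(c)\,\mathrm{TV}\Big(\mu^c,\bigotimes_{j\in I}\mu^{c_j}\Big).$$
*Then $\varepsilon(\mathrm{fa}(k))\le2kL\delta$.*

*Proof.* If $P=\emptyset$, then $\varepsilon(F)=0$. Otherwise let $R$ be the Markov kernel on $\mathcal X_P\times\mathcal X_k$ that keeps $x_k$ and redraws $x_P$ from $\mu^a$, where $a$ is the cell of $x_P$. Let $R'$ do the same with the roles of $x_P$ and $x_k$ exchanged.

Applying $R$ to $\mu_F$ preserves the law of $x_P$ and replaces $q_k(\cdot\mid x_P)$ by its average over the cell. So $\mathrm{TV}(\mu_FR,\mu_F)\le L\delta$ by (L1). Likewise $\mathrm{TV}(\mu_FR',\mu_F)\le L\delta$ by (L2). Since Markov kernels contract total variation,
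$$\mu_FRR'=\sum_{a\in\mathcal C_P,\ b\in\mathcal C_k}\mu(a\times b)\,\mu^a\otimes\mu^b$$
is within $2L\delta$ of $\mu_F$. Replacing each $\mu^a$ by $\bigotimes_{j\in P}\mu^{a_j}$ turns this law into $\mu_F^\square$ at cost $\varepsilon(P)$.

Taking marginals also contracts total variation, so (2) gives $\varepsilon(P)\le\varepsilon(\mathrm{fa}(p))$. Thus $\varepsilon(\mathrm{fa}(k))\le2L\delta+\varepsilon(\mathrm{fa}(p))$, and induction finishes the proof. ∎

**Lemma 3 (sampling).** *If $\mathcal B$ refines $\mathcal A$, then $\mathbb E\,\mathrm{TV}(\mu[\mathcal A],\mu[\mathcal B])\le\frac12\sqrt{|\mathcal B|/n}$. Consequently, if $\mathcal A_u,\dots,\mathcal A_v$ are successively finer and the pieces of $\mathcal A_\ell$ have diameter at most $2^{-\ell}$, then*
$$\mathbb E\,W_{\mathcal A_u}\big(\mu[\mathcal A_u],\mu[\mathcal A_v]\big)\le\sum_{\ell=u+1}^v2^{-\ell}\sqrt{|\mathcal A_\ell|/n}.$$

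*Proof.* For $B\in\mathcal B$ contained in $A\in\mathcal A$, put $\xi_B=\hat\mu(B)-\mu^A(B)\hat\mu(A)$. Then $\mu[\mathcal B]-\mu[\mathcal A]=\sum_B\xi_B\,\mu^B$. Each $\xi_B$ is the sample mean of $\mathbf 1_B-\mu^A(B)\mathbf 1_A$, which has mean zero and variance $\mu(B)(1-\mu^A(B))$. So $\mathbb E\xi_B^2\le\mu(B)/n$, and Cauchy–Schwarz gives $\sum_B\mathbb E|\xi_B|\le\sqrt{|\mathcal B|/n}$.

For the second claim, apply (1) to $\mu[\mathcal A_{\ell-1}]$ and $\mu[\mathcal A_\ell]$, which have the same masses on $\mathcal A_{\ell-1}$, and sum over $\ell$. ∎

**Conclusion of the proof.** Put $s(d,m)=\sum_{\ell=1}^m2^{\ell(d/2-1)}$. Then $s(2,m)=m$. For any integer $D\ge\max\{2,d\}$, summing a geometric series gives
$$s(d,m)\le4\cdot2^{m(D/2-1)}\qquad\text{unless }d=D=2.\tag{5}$$

Fix $k$. We bound the $k$-th term in Lemma 1 along the path
$$\mu[\mathcal S_k]\ \xrightarrow{\ (a)\ }\ \mu[\mathcal C_F]\ \xrightarrow{\ (b)\ }\ \rho:=\sum_{c\in\mathcal C_F}\hat\mu(c)\bigotimes_{j\in F}\mu^{c_j}\ \xrightarrow{\ (c)\ }\ \nu_F .$$
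Steps (b) and (c) preserve cell masses, so there we may replace $W_{\mathcal S_k}$ by the larger $W_{\mathcal C_F}$.

**(a) Cell masses.** Apply Lemma 3 to $\mathcal A_\ell=\{a\times b:a\in\mathcal C_P,\ b\in\mathcal D_k^\ell\}$, $0\le\ell\le\eta$. Using (5) with $D=d_{\rm loc}-d_P$, and $n^{-1/2}\le\delta^{1+d_{\rm loc}/2}$, we get
$$\mathbb E\,W_{\mathcal S_k}\big(\mu[\mathcal S_k],\mu[\mathcal C_F]\big)\le n^{-1/2}\delta^{-d_P/2}s(d_k,\eta)\le4\lambda_1\delta^2 .$$

**(b) Dependence inside cells.** By (1), the identity $\mathbb E\hat\mu(c)=\mu(c)$, and Lemma 2,
$$\mathbb E\,W_{\mathcal C_F}\big(\mu[\mathcal C_F],\rho\big)\le\delta\,\varepsilon(F)\le2KL\delta^2 .$$

**(c) One-node marginals.** The Wasserstein distance between product measures is at most the sum of the distances between their factors. So by (3),
$$W_{\mathcal C_F}(\rho,\nu_F)\le\sum_{j\in F}\sum_{b\in\mathcal C_j}\hat\mu(b)\,W(\mu^b,\hat\mu^b)=\sum_{j\in F}W_{\mathcal C_j}\big(\mu[\mathcal C_j],\hat\mu_j\big).$$
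Let $m=\lfloor\log_2n/d_{\max}\rfloor\ge\eta$. Pass from $\mu[\mathcal C_j]$ to $\mu[\mathcal D_j^m]$ by Lemma 3, and from there to $\hat\mu_j$ by (1). Using (5) with $D=d_{\max}$, and $n^{-1/2}\le2^{-md_{\max}/2}$, we get
$$\mathbb E\,W_{\mathcal C_j}\big(\mu[\mathcal C_j],\hat\mu_j\big)\le n^{-1/2}s(d_j,m)+2^{-m}\le5\lambda_22^{-m}.$$

Lemma 1 now gives
$$\mathbb E\,W(\mu,\nu)\le2K(1+KL)\Big((4\lambda_1+2KL)\,\delta^2+5K\lambda_22^{-m}\Big).$$
Since $\delta\le2n^{-1/(2+d_{\rm loc})}$ and $2^{-m}\le2n^{-1/d_{\max}}$, the theorem follows. ∎

## 3. Complements on hypothesis (L3)

Nothing in this section is needed for the theorem.

### (L3) does not follow from the other hypotheses

Take four real variables with $\mathrm{pa}(2)=\{1\}$, $\mathrm{pa}(3)=\{1,2\}$ and $\mathrm{pa}(4)=\{2,3\}$. Let $X_1$ and $X_2$ be independent and uniform on $\{0,1\}$ and $[0,1]$ respectively. Give $X_3$ the conditional density $\pi\big(\sin2\pi(x_3-x_2-x_1/2)\big)_+$, and let $X_4$ be independent of the rest.

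Then $X_3$ is uniform, so the same Lipschitz function is the density of $(X_1,X_2)$ given $X_3$ with respect to $\mu_{\{1,2\}}$. Hence (G), (L1) and (L2) hold. But $X_1=\mathbf 1\{\sin2\pi(X_3-X_2)<0\}$ almost surely, and $(X_2,X_3)$ has full support. So (L3) fails at $k=4$ for every $L$.

### With (L3), the same method improves the rate

**Proposition.** *Assume (G) and (L1)–(L3). Let $d_*=\max_kd_{\mathrm{fa}(k)}\ge3$ and $\eta=\lfloor\log_2n/(2+d_*)\rfloor$. Then*
$$\mathbb E\,W(\mu,\nu)\le C(K,L)\big(n^{-2/(2+d_*)}+n^{-1/d_{\max}}\big).$$

If $d_{\rm loc}$ is attained at some $d_k\ge2$, then $d_*=d_{\rm loc}$, and this matches the lower bound of [1] with no logarithm. Otherwise $d_*=d_{\rm loc}-1$, and the first exponent improves.

*Proof.* Let $\lesssim$ hide constants depending on $K$ and $L$. Now $n^{-1/2}\le\delta^{1+d_*/2}$. Steps (b) and (c) are unchanged. The logarithm in $\lambda_2$ occurs only when $d_{\max}=2$, and is then absorbed because $2/(2+d_*)<1/2$.

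It remains to improve step (a). Fix $k$, take $g_k$ and $h$ from Lemma 1, and put $\sigma=\mu[\mathcal C_F]-\mu[\mathcal S_k]$. We bound $\int h\,d\sigma$, uniformly in $f$, by a variable of mean $\lesssim\delta^2$. By Lemma 3, each $T_j=\mathrm{TV}(\mu[\mathcal C_{\mathrm{fa}(j)}],\mu[\mathcal S_j])$ has mean at most $\delta$.

For cells $a\in\mathcal C_P$ and $r\in\mathcal C_{\mathrm{pre}(k)}$, let $z_r$ be the centre of $r$, and put
$$e_a(r)=\nu(r\mid a)-\mu(r\mid a),\qquad t_a=\sum_r|e_a(r)|\le2.$$
If $\hat\mu(a)=0$, then $\sigma$ vanishes on the slab over $a$, and we set $e_a=0$. On the slab over $a$ define
$$h_1(x_F)=\int g_k(z,x_F)\,\mu(dz\mid x_P),\qquad h_2(x_F)=\sum_re_a(r)\,g_k(z_r,x_F).$$
Rounding $z$ to cell centres and using (L3) gives $|h-h_1-h_2|\lesssim\delta$ whenever $\hat\mu(a)>0$. This remainder contributes $\lesssim\delta T_k$, which has mean at most $\delta^2$.

*The term $h_1$.* By (L3), $h_1$ is $(\Lambda+2L)$-Lipschitz on all of $\mathcal X_F$. Like $h$, it integrates to zero under both $\mu[\mathcal S_k]$ and $\mu_F$. So $\int h_1\,d\sigma\lesssim W(\mu[\mathcal C_F],\mu_F)$. By Lemma 3 for $\mathcal D_F^0,\dots,\mathcal D_F^\eta$, and (5) with $D=d_*$, this distance has mean at most $4\delta^2$.

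*The term $h_2$.* This function is $\Lambda t_a$-Lipschitz on the slab over $a$. The chain of step (a) therefore gives
$$\int h_2\,d\sigma\le\Lambda\sum_{\ell=1}^\eta2^{-\ell}\sum_{a\times b\in\mathcal A_\ell}t_a\,|\xi_{a\times b}|,$$
with $\xi$ as in Lemma 3 for the pair $\mathcal A_{\ell-1},\mathcal A_\ell$. Put $\tau^2=\sum_a\mu(a)\,\mathbb Et_a^2$. By Cauchy–Schwarz, and (5) with $D=d_*-d_P+1>d_k$, the right side has mean at most
$$\Lambda\tau\,n^{-1/2}\delta^{-d_P/2}s(d_k,\eta)\le4\Lambda\tau\,\delta^{3/2}.$$

So it suffices to show $\tau^2\lesssim\delta$. Let $\Delta=\sum_c|\nu(c)-\mu(c)|$, summed over the cells of the full space. The identity
$$\mu(a)e_a(r)=\nu(r\times a)-\mu(r\times a)+\big(\mu(a)-\nu(a)\big)\nu(r\mid a),$$
valid when $\hat\mu(a)>0$, gives $\sum_a\mu(a)t_a\le2\Delta$. Hence $\tau^2\le4\,\mathbb E\Delta$.

Under $\mu$, consider the law of the $j$-th cell given all earlier cells, and its law given only the parent cell. Both come from averaging $q_j$ over that parent cell, so they are within $L\delta$ in total variation. The distance from the second law to the rule used by $\nu$, averaged over parent cells with weights $\nu(a)=\hat\mu(a)$, equals $T_j$.

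Now couple the cells under $\nu$ and $\mu$ maximally, one node at a time. The first disagreement occurs at node $j$ with probability at most $L\delta+T_j$. Thus $\mathbb E\Delta\le2K(L+1)\delta$, as required. ∎

## References

1. D. Bartl and S. Eckstein, *Fast Wasserstein rates for estimating probability distributions of probabilistic graphical models*, arXiv:2510.09270. Numbering follows the version that includes graph-adaptive estimators.
2. R. M. Dudley, *The speed of mean Glivenko–Cantelli convergence*, Ann. Math. Statist. 40 (1969), 40–50.
3. S. Dereich, M. Scheutzow and R. Schottstedt, *Constructive quantization: approximation by empirical measures*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013), 1183–1203.
4. E. Boissard and T. Le Gouic, *On the mean speed of convergence of empirical and occupation measures in Wasserstein distance*, Ann. Inst. H. Poincaré Probab. Statist. 50 (2014), 539–563.
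5. C. Daskalakis and Q. Pan, *Square Hellinger subadditivity for Bayesian networks and its applications to identity testing*, COLT 2017.
6. M. Ding, C. Daskalakis and S. Feizi, *GANs with conditional independence graphs: on subadditivity of probability divergences*, AISTATS 2021, arXiv:2003.00652.
7. P. Birmpa and E. J. Hall, *Graph-informed adversarial modeling: infimal subadditivity of interpolative divergences*, arXiv:2603.20025.
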